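\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Dipolar ferromagnets at positive temperature:\\ free energy bounds and domain size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a cube of $L^3$ Ising spins with nearest-neighbour exchange $J$ and the full magnetic dipole interaction of strength $g$. For small $g/J$ and at any fixed, sufficiently low temperature, we prove that the free energy exceeds its bulk value by an amount of order $J^{2/3}g^{1/3}L^{7/3}$. The upper and lower bounds agree up to an absolute constant.

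We deduce that, with overwhelming probability, the Gibbs state consists of magnetic domains of width $(J/g)^{1/3}L^{2/3}$, which become finer near the faces normal to the easy axis. This derives the scaling law of domain branching, so far a theorem about continuum ground states, from the statistical mechanics of individual spins.\\[2\jot]
\textbf{Keywords:} magnetic domains, dipolar interaction, domain branching, reflection positivity, pattern formation\\[2\jot]
\textit{Mathematics Subject Classification (2020):} 82B20, 82D40, 82B24
\end{abstract}

\section{Introduction}
\subsection{Magnetic domains}

The subject of this paper is the Hamiltonian
\begin{equation}\label{eq:H}
H(\sigma)=-J\sum_{\langle x,y\rangle}\sigma_x\sigma_y+\frac g2\sum_{x\neq y}K(x-y)\sigma_x\sigma_y,
\qquad K(x)=\frac{|x|^2-3x_3^2}{|x|^5},
\end{equation}
for spins $\sigma_x=\pm1$ in the cube $\Omega=\{1,\dots,L\}^3$, surrounded by empty space. The first sum runs over nearest-neighbour bonds. The second is the interaction of point dipoles pointing along the third, or \emph{easy}, axis, which we think of as vertical. This is the standard lattice model of a uniaxial ferromagnet. Its partition function and free energy at inverse temperature $\beta$ are
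\[
Z_\Omega=\sum_{\sigma\in\{\pm1\}^\Omega}e^{-\beta H(\sigma)},\qquad F_L=-\beta^{-1}\log Z_\Omega .
\]

The exchange term aligns neighbouring spins. A uniformly magnetised cube, however, carries magnetic charge on its top and bottom faces, and the field of this charge costs an energy of order $gL^3$. Landau and Lifshitz~\cite{LL} explained magnetic domains as the compromise between these two effects.

A short calculation predicts their size. Vertical domains of width $w$ have wall energy $JL^3/w$ and field energy $gL^2w$, so that the best such pattern has energy of order $L^{5/2}$. Domains that \emph{branch} on their way to the faces~\cite{Lif,HS} spread the charge through the volume and reduce the field energy to $gLw^2$. The optimal width and energy then become
\begin{equation}\label{eq:scales}
\ell:=(J/g)^{1/3}L^{2/3},\qquad E_L:=\frac{JL^3}{\ell}=gL\ell^2=J^{2/3}g^{1/3}L^{7/3}.
\end{equation}

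\subsection{Domains in thermal equilibrium}

This calculation ignores temperature. Does it describe the Gibbs measure of~\eqref{eq:H}? Griffiths~\cite{Gri} proved that the free energy per spin has a limit $f$ which does not depend on the shape of the sample, and this is usually interpreted as a consequence of domain formation. His theorem holds at all temperatures, however, and does not say whether domains exist or how large they are. That information is contained in the correction $F_L-fL^3$.

There are two obstacles to finding this correction. At a fixed positive temperature the fluctuations contribute to the energy and the entropy at order $L^3$, far above $E_L$. Moreover, $K$ is not absolutely summable, so that the naive bound on the cost of reversing a region is proportional to its volume and not to its surface. To our knowledge no rigorous derivation of the domain size at positive temperature has been given.

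\subsection{Results: free energy bounds}

Throughout the paper we assume that
\begin{equation}\label{eq:regime}
0<g\le c_0J\qquad\text{and}\qquad \beta J\ge 1/c_0,
\end{equation}
where $c_0$ is a small absolute constant. The parameters $\beta,J,g$ are fixed while $L\to\infty$. There is no condition on $\beta g$. We prove that for all large $L$
\begin{equation}\label{eq:main}
c\,J^{2/3}g^{1/3}L^{7/3}\;\le\;F_L-fL^3\;\le\;C\,J^{2/3}g^{1/3}L^{7/3},
\end{equation}
with absolute constants $c,C>0$ (Theorems~\ref{th:lower} and~\ref{th:upper}). The first correction to the bulk free energy is therefore much larger than a surface term.

\subsection{Results: domain structure}

\subsubsection{Domain width}
Theorem~\ref{th:domains} describes a typical configuration by cutting each horizontal layer into squares of side $r$. If $L^{1/3}\log L\le r\ll\ell$, then in all but a fraction $Cr/\ell$ of the squares more than $95\%$ of the spins agree. If $r\gg\ell$, then the magnetisation of most squares is close to zero. The exceptional configurations have probability at most $e^{-\beta E_L}$. In this sense the cube consists of domains of width $\ell$.

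\subsubsection{Refinement near the faces}
Within a distance $t\gg \ell^2/L$ of the top or bottom face, the magnetisation already averages out on scales $r\gg\ell\sqrt{t/L}$ (in the range of $r$ covered by the theorem). The domains therefore cannot run through the sample with a constant width.

\subsection{Related work: continuum models and lattice dipoles}

For ground states of the continuum micromagnetic energy, the scaling~\eqref{eq:scales} was proved by Choksi and Kohn~\cite{CK} and by Choksi, Kohn and Otto~\cite{CKO}. Later work identifies the leading-order asymptotics~\cite{OV}, includes applied fields~\cite{KM}, and proves local energy bounds~\cite{RR}, following Conti's work on martensites~\cite{Con}. These are the results closest to ours, and all of them concern minimisers. We take two ideas from~\cite{CK,CKO}: the self-similar refinement in the upper bound, and the interpolation between wall energy and field energy in the lower bound.

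At positive temperature, the thermodynamic limit of dipolar systems is treated in~\cite{Gri,BGW} and, in an applied field, in~\cite{App}. Long-range order for certain lattice dipoles without exchange was proved in~\cite{FS,Giu}, and a two-dimensional Ising film with dipolar repulsion has no spontaneous magnetisation~\cite{BCK}. Giuliani, Lebowitz and Lieb~\cite{GLL} survey periodic ground states for competing exchange and dipolar forces, and list positive temperature among the open problems for such models. A numerical and heuristic study of domains in the uniaxial dipolar magnet LiHoF$_4$ can be found in~\cite{BH}.

Our probabilistic tools are Gaussian domination~\cite{FSS}, chessboard estimates for long-range forces~\cite{FILS}, and their combination with the Peierls argument~\cite{FL}. The model is reflection positive along the easy axis, and we use no other reflections. The main new steps are Lemma~\ref{lem:flip}, which bounds the cost of imposing a sign pattern on a thermal state by the area of the pattern and the energy of its charges, and the use of a chessboard estimate in Section~\ref{sec:upper} to freeze the coarse magnetisation profile of that state.

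\section{Preliminary definitions}
\subsection{Problem setting}

The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, are absolute. Terms $o(\cdot)$, constants $C'$ and the meaning of `large $L$' may depend on $\beta,J,g$.

We write $x=(x',n)\in\Z^2\times\Z$, $\Lambda=\Lambda_L=\{1,\dots,L\}^2$, and $u_n=u(\cdot,n)$ for the $n$-th layer of a function $u$. Spin configurations are extended by zero, and~\eqref{eq:H} defines a quadratic form on finitely supported real functions. We use
\[
\nabla_iu(x)=u(x+e_i)-u(x),\qquad \dv F(x)=\sum_i\big(F_i(x)-F_i(x-e_i)\big),\qquad\Delta=\dv\nabla .
\]
The $\ell^2$ inner product and norm are $(\cdot,\cdot)$ and $|\cdot|$; for sets $|\cdot|$ is the cardinality.

Let $G$ be the kernel of $(-\Delta)^{-1}$ on $\Z^3$ and $\|\rho\|_{-1}^2=(\rho,G*\rho)$, so that $\|\dv F\|_{-1}\le|F|$. The \emph{field energy} of $u$ is
\[
\cN(u):=\|\dv(ue_3)\|_{-1}^2 .
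\]
Its Fourier symbol is $\kappa_3^2/\kappa^2$, where $\kappa_i^2=2-2\cos k_i$ and $\kappa^2=\sum_i\kappa_i^2$. By a result of Duffin~\cite{Duf},
\begin{equation}\label{eq:G}
G(x)=\frac1{4\pi|x|}+G_3(x)+O(|x|^{-5}),
\end{equation}
with $G_3$ smooth away from the origin and homogeneous of degree $-3$. Since $K=-\partial_3^2|x|^{-1}$, the kernel $2G(x)-G(x+e_3)-G(x-e_3)$ of $\cN$ equals $K(x)/4\pi+O(|x|^{-5})$. Therefore
\begin{equation}\label{eq:split1}
H(u)=-J\sum_{\langle x,y\rangle}u_xu_y+g\sum_{x,y}R(x-y)u_xu_y+2\pi g\,\cN(u),\qquad \sum_x|x|\,|R(x)|\le C.
\end{equation}

We compare the cube with the periodic \emph{prism} $\Lambda\times\Z_N$, where $N\ge4$ is even. For functions on $\Lambda\times\Z$ with vertical period $N$ we denote by $H_N$ and $\cN_N$ the energies per period. The sums converge absolutely because $\Lambda$ is finite, and~\eqref{eq:split1} remains valid. On $\Z^2\times\Z_N$ the norm $\|\cdot\|_{-1}$ is defined for functions that sum to zero on every vertical line. Its kernel $G_N$ is obtained by omitting the frequency $k_3=0$, and satisfies
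\begin{equation}\label{eq:GN}
G_N(0)\lesssim \frac1N\sum_{j=1}^{N/2}\Big(1+\log\frac Nj\Big)\le C .
\end{equation}

\begin{definition}
For a function $W\ge0$ on the set $\{\pm1\}^\Lambda$ of layer configurations, set
\[
Z_N(W):=\sum_{\tau\in\{\pm1\}^{\Lambda\times\Z_N}}e^{-\beta H_N(\tau)}\prod_{n\in\Z_N}W(\tau_n),\qquad Z_N:=Z_N(1),\qquad \|W\|_N:=\Big(\frac{Z_N(W)}{Z_N}\Big)^{1/N}.
\]
For a nonempty set $\cC\subset\{\pm1\}^\Lambda$, we write $\langle\cdot\rangle_\cC$ for the Gibbs state of the prism conditioned on all layers lying in $\cC$. The unconditioned state is $\langle\cdot\rangle$.
\end{definition}

\begin{definition}\label{def:mixed}
Let $Q\subset\Lambda$ be a square of side $r\ge2$, with local coordinates $y\in\{1,\dots,r\}^2$. We call $Q$ \emph{mixed} in a layer configuration $\omega$ if each sign occurs at least $r^2/20$ times in $Q$. Its \emph{magnetisation} is $m_Q(\omega):=(\chi_Q,\omega)$, where $\chi_Q$ is supported in $Q$, has sum one, and is proportional to $\prod_{i=1,2}\min(y_i,r+1-y_i)$. We denote by $\cQ_r$ the standard grid of $\lfloor L/r\rfloor^2$ disjoint squares of side $r$ in $\Lambda$, and by $M_r(\omega)$ the number of mixed squares in it.
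\end{definition}

One has $\chi_Q\le4/r^2$ and $|\nabla_i\chi_Q|\le C/r^3$ pointwise. In particular,
\begin{equation}\label{eq:notmixed}
|m_Q(\omega)|\ge 3/5\qquad\text{if $Q$ is not mixed in $\omega$.}
\end{equation}

\subsection{The role of the easy axis}

Between different layers the dipolar interaction is ferromagnetic in the sense of quadratic forms. Indeed, for $m\ne0$ let $A_m$ be the operator on $\R^\Lambda$ with kernel $-K(x'-y',m)$. Taking the horizontal Fourier transform of $\partial_3^2|x|^{-1}$ gives
\begin{equation}\label{eq:Am}
(v,A_mv)=\frac1{2\pi}\int_{\R^2}|q|e^{-|q||m|}\,|\hat v(q)|^2\,dq,\qquad \hat v(q)=\sum_{x'}v(x')e^{-iq\cdot x'}.
\end{equation}
Completing squares, we obtain $H(u)=\sum_nU(u_n)+\cD(u)$, where $U$ is a quadratic form on a single layer and
\[
\cD(u):=\frac J2\sum_n|u_n-u_{n+1}|^2+\frac g4\sum_n\sum_{m\ne0}\big(u_n-u_{n+m},A_m(u_n-u_{n+m})\big).
\]
The same holds for $H_N$, with the same $U$ and with $\cD_N$ defined by letting $n$ run over one period. We write $\cD(\cdot,\cdot)$ and $\cD_N(\cdot,\cdot)$ for the associated bilinear forms.

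If we keep only $q\in[-\pi,\pi]^2$ in~\eqref{eq:Am}, we see that the symbol of $\cD$ at $k=(q,k_3)$ is at least
\[
\pi g|q|\sum_{m\neq0}e^{-|q||m|}(1-\cos mk_3)=\pi g|q|\coth\frac{|q|}2\;\frac{1-\cos k_3}{\cosh|q|-\cos k_3}\ge cg\,\frac{\kappa_3^2}{\kappa^2}.
\]
Hence
\begin{equation}\label{eq:DN}
\cD\ge cg\,\cN\qquad\text{and}\qquad \cD_N\ge cg\,\cN_N .
\end{equation}

\begin{lemma}\label{lem:chess}
Let $\mu_1,\dots,\mu_N$ be finitely supported nonnegative measures on $\R^\Lambda$, and let $\eta$ be a real function on $\Lambda\times\Z_N$. Then
\begin{equation}\label{eq:chess}
\int e^{-\beta\cD_N(u-\eta)}\prod_{n=1}^N\mu_n(du_n)\le\prod_{n=1}^N\Big(\int e^{-\beta\cD_N(u)}\mu_n^{\otimes N}(du)\Big)^{1/N}.
\end{equation}
\end{lemma}

\begin{proof}
First take $\eta=0$, and call the left-hand side $\Phi(\mu_1,\dots,\mu_N)$. It is multilinear and invariant under cyclic permutations. The abstract chessboard estimate \cite[Theorem~4.1]{FILS} states that such a form obeys~\eqref{eq:chess} provided it is reflection positive. This means that $\Phi$, as a pairing between the layers $1,\dots,N/2$ and their mirror images under $n\mapsto1-n$, is symmetric and positive semidefinite.

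The part of $-\cD_N$ that couples the two halves is
\[
J(u_1,u_0)+J(u_{N/2},u_{N/2+1})+g\sum_{n,j=1}^{N/2}\sum_{l\in\Z}(u_n,A_{n+j-1+lN}\,u_{1-j}).
\]
It is a positive semidefinite pairing of one half with the mirror image of the other, by~\eqref{eq:Am} and
\[
\sum_{l\in\Z}e^{-|q||n+j-1+lN|}=\frac{e^{-|q|(n+j-1)}+e^{-|q|(N+1-n-j)}}{1-e^{-|q|N}} .
\]
The exponential of such a pairing is again positive semidefinite, and this proves reflection positivity.

For general $\eta$ we translate $\mu_n$ by $-\eta_n$. The right-hand side of~\eqref{eq:chess} does not change, because $\cD_N$ is invariant under adding the same function to every layer.
\end{proof}

\begin{corol}\label{cor:chess}
\begin{enumerate}
\item The functional $\|\cdot\|_N$ is monotone, homogeneous and subadditive, and $\langle W(\tau_0)\rangle\le\|W\|_N$.
\item If $\lambda$ is a linear functional on $\R^{\Lambda\times\Z_N}$ with $\lambda^2\le a\,\cN_N$, then $\langle\lambda(\tau)^2\rangle_\cC\le Ca/(\beta g)$ for every $\cC$.
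\item If $N>L$ and $\eta\in\R^\Omega$, then
\[
\sum_{\sigma\in\{\pm1\}^\Omega}e^{-\beta H_N(\sigma)+2\beta\cD_N(\sigma,\eta)-\beta\cD_N(\eta)}\prod_{n=1}^LW(\sigma_n)\le\|W\|_N^L\,Z_N^{L/N}.
\]
\end{enumerate}
\end{corol}

\begin{proof}
To a weight $W$ we associate the measure $\sum_\omega W(\omega)e^{-\beta U(\omega)}\delta_\omega$. For subadditivity, expand the product in $Z_N(W_1+W_2)$ and apply~\eqref{eq:chess} to each term. The bound on $\langle W(\tau_0)\rangle$ is~\eqref{eq:chess} with weight $W$ in one layer and weight $1$ in the others.

With weight $\one_\cC$ in all layers,~\eqref{eq:chess} reads $\langle e^{2\beta\cD_N(\tau,\eta)}\rangle_\cC\le e^{\beta\cD_N(\eta)}$. Expansion to second order in $\eta$ gives $\langle\cD_N(\tau,\eta)^2\rangle_\cC\le\cD_N(\eta)/(2\beta)$. By~\eqref{eq:DN} and the Riesz representation theorem, $\lambda=\cD_N(\cdot,\eta)$ for some $\eta$ with $\cD_N(\eta)\le Ca/g$. This proves part~2.

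For part~3, use the weight $W$ in the layers $1,\dots,L$ and the measure $\delta_0$ in the remaining layers. The latter contribute factors equal to one on the right of~\eqref{eq:chess}.
\end{proof}

\section{Domain walls in a prism}

In this section we show that domain walls have a cost proportional to their area, in spite of the long-range interaction between the fluctuations on their two sides. Section~\ref{sec:flip} contains the basic estimate. We apply it in Section~\ref{sec:bulk} to compare the prism with the infinite system, and in Section~\ref{sec:mixed} to show that mixed squares are rare.

\subsection{The cost of changing signs}\label{sec:flip}

For a function $s$ on a lattice, $\partial s$ denotes the set of edges whose endpoints have different values of $s$. For $A\subset\Lambda$ we write $\partial A$ for the set of edges of $\Z^2$ with exactly one endpoint in $A$, and $\partial_\Lambda A$ for those among them that lie in $\Lambda$.

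\begin{lemma}\label{lem:flip}
Let $\cC\subset\{\pm1\}^\Lambda$ be nonempty.
\begin{enumerate}
\item Let $A\subset\Lambda$, and let $s=-1$ on $A\times\Z_N$ and $s=1$ elsewhere on $\Z^2\times\Z_N$. Then
\[
\big\langle H_N(s\tau)-H_N(\tau)\big\rangle_\cC\le 2JN\sum_{\{x',y'\}\in\partial_\Lambda A}\langle\tau_0(x')\tau_0(y')\rangle_\cC+C(g+\beta^{-1})N|\partial A| .
\]
\item Let $N\ge L+2$, and let $s:\Z^3\to\{0,\pm1\}$ have support $\Omega$. Extend $\tau$ periodically to $\Z^3$ and define the charge $\rho_s(x):=\tau(x-e_3)\,(s(x)-s(x-e_3))$. Then
\[
\langle H(s\tau)\rangle_\cC\le\frac LN\langle H_N(\tau)\rangle_\cC+CJ|\partial s|+Cg\big\langle\|\rho_s\|_{-1}^2\big\rangle_\cC .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We work on $\Z^2\times\Z_N$ in the first case and on $\Z^3$ in the second. In the first case $\rho_s=0$.

The first two terms of~\eqref{eq:split1} are handled by the inequality $\sum_x|s(x+z)-s(x)|\lesssim|z|\,|\partial s|$. In the first case the exchange term changes by exactly the stated sum, and the $R$-term by at most $Cg|\partial s|$. In the second case we compare both terms with the corresponding sums for $\tau$ in which the first site is restricted to $\Omega$. The difference is at most $CJ|\partial s|$, and by vertical translation invariance the restricted sums have $L/N$ times the expectation of the sums over a period.

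We turn to the field energy. Let $\phi$ solve $\Delta\phi=\dv(\tau e_3)$ on $\Z^2\times\Z_N$, with zero sum on vertical lines. It decays exponentially in $x'$, and $\cN_N(\tau)=|\nabla\phi|^2$. The field $B:=\tau e_3-\nabla\phi$ is divergence free. By Corollary~\ref{cor:chess} and~\eqref{eq:GN},
\begin{equation}\label{eq:white}
\langle\phi(x)^2\rangle_\cC\le\frac C{\beta g},\qquad
\big\langle(\nabla\phi,F)^2\big\rangle_\cC\le\frac{C|F|^2}{\beta g}
\end{equation}
for every site $x$ and every deterministic vector field $F$ on $\Z^2\times\Z_N$.

Set $V_i(x):=\phi(x+e_i)\nabla_is(x)$, so that $s\nabla\phi=\nabla(s\phi)-V$, and
\[
\rho(x):=\dv(sB)(x)=\sum_i\big(s(x)-s(x-e_i)\big)B_i(x-e_i).
\]
Then $\dv(s\tau e_3)=\dv(s\nabla\phi)+\rho$. In the first case $s\phi$, $V$ and $\rho$ all sum to zero on vertical lines, because $s$ does not depend on $n$. In the second case they have finite support. In both cases the $\|\cdot\|_{-1}$ inner product of $\dv(s\nabla\phi)=\Delta(s\phi)-\dv V$ with $\rho$ is therefore at most $|(s\phi,\rho)|+|V|\,\|\rho\|_{-1}$, and
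\begin{equation}\label{eq:fieldflip}
\|\dv(s\tau e_3)\|_{-1}^2\le|s\nabla\phi|^2+2|(s\phi,\rho)|+|V|^2+2\|\rho\|_{-1}^2 .
\end{equation}

The first term on the right equals $\cN_N(\tau)$ in the first case. In the second case its expectation is at most $(L/N)\langle\cN_N(\tau)\rangle_\cC$. The next two terms are sums over $\partial s$ of terms bounded by $C|\phi|(1+|\nabla_i\phi|)$ and $C\phi^2$. By~\eqref{eq:white} their expectations are at most $C(1+1/\beta g)|\partial s|$.

For the last term we write $\rho=\rho_s-\tilde\rho$. Here $\tilde\rho$ places the charge $\xi_e:=\nabla_is(y)\nabla_i\phi(y)$ at the endpoint $y+e_i$ of each edge $e=\{y,y+e_i\}\in\partial s$. These edges are distinct modulo $N$, so by~\eqref{eq:white} the matrix $\langle\xi_e\xi_{e'}\rangle_\cC$ is bounded by $C/(\beta g)$ times the identity. Now $\|\tilde\rho\|_{-1}^2$ is a positive semidefinite quadratic form in $\xi$, with diagonal entries $G_N(0)$ or $G(0)$. Its trace is at most $C|\partial s|$, and hence
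\[
\big\langle\|\tilde\rho\|_{-1}^2\big\rangle_\cC\le\frac{C|\partial s|}{\beta g}.
\]
Multiplying~\eqref{eq:fieldflip} by $2\pi g$ gives both statements, since $g+\beta^{-1}\lesssim J$.
\end{proof}

\subsection{The bulk free energy}\label{sec:bulk}

\begin{lemma}\label{lem:bulk}
The limit $p_L:=\lim_{N\to\infty}N^{-1}\log Z_N$ exists for every $L$, and there is a number $f=f(\beta,J,g)$ such that
\[
|p_L+\beta fL^2|\le C\beta JL .
\]
\end{lemma}

\begin{proof}
Split a system into two parts. Their interaction is odd under reversal of the spins in one part, so by Jensen's inequality the partition function is at least the product of those of the parts. This is the argument of~\cite{Gri}. It shows that $N^{-1}\log Z_{\Lambda\times\{1,\dots,N\}}$ converges. Since $\sum_{m\neq0}|m|\cdot|m|^{-3}<\infty$, the free and periodic energies differ by an amount that is bounded uniformly in $N$. Thus $p_L$ exists and is finite. The same argument gives $p_{kL}\ge k^2p_L$ for every integer $k\geq1$.

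Conversely, divide $\Lambda_{kL}$ into $k^2$ squares of side $L$, and let $s$ assign independent symmetric random signs to the corresponding prisms. The average of $H_N(s\tau)$ over $s$ is the Hamiltonian of $k^2$ decoupled prisms. Jensen's inequality in the Gibbs state of the large prism, together with the first part of Lemma~\ref{lem:flip}, gives $k^2p_L\ge p_{kL}-C\beta Jk^2L$. Therefore
\[
\Big|\frac{p_L}{L^2}-\frac{p_{kL}}{(kL)^2}\Big|\le\frac{C\beta J}L .
\]
Comparing two sizes $L$ and $L'$ with their product shows that $p_L/L^2$ is a Cauchy sequence. We call its limit $-\beta f$ and let $k\to\infty$.
\end{proof}

It will follow from~\eqref{eq:main} that $f=\lim F_L/L^3$, so that $f$ is the usual bulk free energy.

\subsection{Mixed squares}\label{sec:mixed}

We need an elementary isoperimetric fact. Let $Q$ be a square of side $r$, let $A\subset Q$ with $|A|\le r^2/2$, and put $b=|\partial_QA|$. Then
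\begin{equation}\label{eq:iso}
|A|\le2b^2\qquad\text{and}\qquad|\partial A|\le9b .
\end{equation}
Indeed, if $A$ contains no full row or column, then the total number of rows and columns that it meets is at most $b$. If it contains a full row, then at least $r/2$ columns meet both $A$ and its complement, so that $b\ge r/2$. The case of a full column is the same, and~\eqref{eq:iso} follows in each case.

\begin{lemma}\label{lem:mixed}
Let $S$ be a family of disjoint squares of side $r\geq2$ in $\Lambda$. For every $N$,
\[
\big\|\one\{\text{all squares of $S$ are mixed}\}\big\|_N\le e^{-\beta Jr|S|/160}.
\]
Consequently, if $L$ is large and $L^{1/3}\le r\le L$, then $\|e^{\beta JrM_r/320}\|_N\le2$.
\end{lemma}

\begin{proof}
Call an edge \emph{broken} if its two spins differ. Let $\Gamma=\partial_\Lambda A$, where we may assume $|A|\le L^2/2$, and let $\cC_\Gamma$ be the set of layer configurations in which all edges of $\Gamma$ are broken. With $s$ as in the first part of Lemma~\ref{lem:flip}, we find from~\eqref{eq:iso} and~\eqref{eq:regime} that
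\[
\big\langle H_N(s\tau)-H_N(\tau)\big\rangle_{\cC_\Gamma}\le-2JN|\Gamma|+9C(g+\beta^{-1})N|\Gamma|\le-JN|\Gamma| .
\]
The map $\tau\mapsto s\tau$ is injective. Jensen's inequality therefore gives $Z_N\ge Z_N(\one_{\cC_\Gamma})e^{\beta JN|\Gamma|}$, that is,
\begin{equation}\label{eq:peierls}
\|\one_{\cC_\Gamma}\|_N\le e^{-\beta J|\Gamma|}.
\end{equation}

Two edges are adjacent if they lie on a common unit square, and a \emph{contour} is a connected component of the set of broken edges. Any union of contours meets every unit square in an even number of edges, and so it has the form $\partial_\Lambda A$. Define $\theta(n):=\min(n,n^2/r)$. This function is superadditive, since $\theta(n)/n$ is nondecreasing.

Suppose that $Q\in S$ is mixed, and consider the contours $\gamma'$ of the configuration restricted to $Q$. By~\eqref{eq:iso} each of them bounds a subset of $Q$ with at most $2|\gamma'|^2$ sites, and the spin is constant outside the union of these subsets. Hence $\sum2|\gamma'|^2\ge r^2/20$, which implies $\sum\theta(|\gamma'|)\ge r/40$. Each $\gamma'$ lies in a single contour of the whole layer. If all squares of $S$ are mixed, it follows that
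\[
X:=\sum_\gamma\theta(|\gamma|)\ge r|S|/40,
\]
where the sum runs over the contours that contain an edge of a square of $S$.

We expand $e^{\beta JX/2}=\prod_\gamma\big(1+(e^{\beta J\theta(|\gamma|)/2}-1)\big)$ and use subadditivity and~\eqref{eq:peierls}. The squares of $S$ contain at most $2r^2|S|$ edges, and each edge belongs to at most $C^n$ connected sets of size $n$. Thus
\[
\log\|e^{\beta JX/2}\|_N\le2r^2|S|\sum_{n\ge1}C^n\big(e^{\beta J\theta(n)/2}-1\big)e^{-\beta Jn}
\le\beta Jr|S|\sum_{n\ge1}C^nn^2e^{-\beta Jn/2}.
\]
The last series is at most $1/160$ if $c_0$ is small. Combined with the lower bound on $X$, this proves the first statement. Summing it over $S\subset\cQ_r$ gives
\[
\|e^{\beta JrM_r/320}\|_N\le\big(1+e^{-\beta Jr/320}\big)^{|\cQ_r|},
\]
and the second statement follows.
\end{proof}

\section{The cube}

We now return to the cube in empty space. The lower bound in Section~\ref{sec:lower} comes from an exponential moment estimate. The upper bound in Section~\ref{sec:upper} comes from imposing a branched sign pattern on a state of the prism. In Section~\ref{sec:domains} we combine the two to describe typical configurations.

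\subsection{Lower bound}\label{sec:lower}

For integers $2\le r\le L$ and $1\le t\le L$, define
\[
\Psi_{r,t}(\sigma):=Jr\sum_{n=1}^LM_r(\sigma_n)+\frac{g\,r^4}{r^2+t^2}\sum_{n=1}^t\sum_{Q\in\cQ_r}m_Q(\sigma_n)^2 .
\]
The two terms are coarse versions of the wall energy and the field energy.

\begin{theorem}\label{th:lower}
Assume~\eqref{eq:regime}. There is an absolute constant $c_1>0$ such that, uniformly in $L^{1/3}\log L\le r\le L$ and $1\le t\le L$,
\begin{equation}\label{eq:expmom}
\sum_{\sigma\in\{\pm1\}^\Omega}e^{-\beta H(\sigma)+c_1\beta\Psi_{r,t}(\sigma)}\le e^{-\beta fL^3+o(L^{7/3})}.
\end{equation}
Furthermore, $F_L\ge fL^3+cE_L$ for all large $L$.
\end{theorem}

\begin{proof}
For $u\in\R^\Omega$ let $Y(u)$ be the vector with components $m_Q(u_n)$, where $Q\in\cQ_r$ and $1\le n\le t$. Its dimension is $D\le L^3/r^2=o(L^{7/3})$. We first show that
\begin{equation}\label{eq:Y}
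|Y(u)|^2\le a\,\cD(u),\qquad a:=C\,\frac{r^2+t^2}{g\,r^4}.
\end{equation}
Given $\xi\in\R^D$, put $\psi(x',n):=\sum_Q\chi_Q(x')\Xi_Q(n)$, where
\[
\Xi_Q(n):=\begin{cases}0&n>t,\\ -\sum_{j=n}^t\xi_{Q,j}&1\le n\le t,\\ \big(1-(1-n)/t\big)_+\,\Xi_Q(1)&n\le0.\end{cases}
\]
Since $u$ vanishes for $n\le0$, we have $(u,\nabla_3\psi)=\xi\cdot Y(u)$. From $\Xi_Q(n)^2\le t\sum_j\xi_{Q,j}^2$ and the bounds on $\chi_Q$ we obtain
\[
|\nabla_3\psi|^2\lesssim r^{-2}|\xi|^2,\qquad|\nabla_1\psi|^2+|\nabla_2\psi|^2\lesssim t^2r^{-4}|\xi|^2 .
\]
Now $(u,\nabla_3\psi)^2\le\cN(u)|\nabla\psi|^2$, and~\eqref{eq:Y} follows from~\eqref{eq:DN}.

By~\eqref{eq:Y}, for each $\xi$ there is an $\eta\in\R^\Omega$ with $\cD(\cdot,\eta)=\xi\cdot Y$ on $\R^\Omega$ and $\cD(\eta)\le a|\xi|^2$. We insert this $\eta$ and $W=e^{\beta JrM_r/320}$ into part~3 of Corollary~\ref{cor:chess} and let $N\to\infty$. On $\R^\Omega$ the forms $H_N$ and $\cD_N$ converge to $H$ and $\cD$, so that Lemma~\ref{lem:mixed} gives
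\[
\sum_\sigma e^{-\beta H(\sigma)+2\beta\xi\cdot Y(\sigma)-\beta a|\xi|^2}\prod_{n=1}^LW(\sigma_n)\le2^Le^{Lp_L}.
\]
Multiplying by $e^{-\beta a|\xi|^2}$ and integrating over $\xi$, we find
\[
\sum_\sigma e^{-\beta H(\sigma)+\beta|Y(\sigma)|^2/2a}\prod_{n=1}^LW(\sigma_n)\le2^{L+D/2}e^{Lp_L}.
\]
In view of Lemma~\ref{lem:bulk} this is~\eqref{eq:expmom}.

Finally take $r=\lceil\ell\rceil$ and $t=L$. Then $gr^4/(r^2+t^2)\ge Jr/2$. By~\eqref{eq:notmixed} every pair $(Q,n)$ contributes at least $cJr$ to $\Psi_{r,L}$, whether $Q$ is mixed in layer $n$ or not. Thus every configuration satisfies $\Psi_{r,L}\ge cJrL|\cQ_r|\ge cE_L$, and~\eqref{eq:expmom} gives the bound on $F_L$.
\end{proof}

\subsection{Upper bound}\label{sec:upper}

\begin{theorem}\label{th:upper}
Assume~\eqref{eq:regime}. Then $F_L\le fL^3+CE_L$ for all large $L$.
\end{theorem}

A branched pattern has small field energy only if its charges cancel locally. In a thermal state these charges depend on the fluctuating density of reversed spins. We therefore first fix this density on a mesoscopic grid, and then adapt the pattern to it.

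\begin{proof}
Let $N\geq 2L$ be a multiple of $2L$. Let $d$ be the power of two with $L^{1/4}\le d<2L^{1/4}$. A \emph{tile} is a rectangle of the standard grid with sides $d$ and $d^2$ in the directions $e_1$ and $e_2$.

\medskip\noindent\textbf{Step 1: Freezing the profile.}
By Lemma~\ref{lem:mixed} and Corollary~\ref{cor:chess}, the probability in the prism that some square of side $d$ in $\Lambda$ is mixed in $\tau_0$ is at most $L^2e^{-\beta Jd/160}\le1/2$. If none is mixed, then all these squares have the same majority sign, because shifting a square by one step changes the number of plus spins by at most $d$. By symmetry, with probability at least $1/4$ the spins of $\tau_0$ have a positive sum in every tile contained in $\Lambda$.

The vector of these tile sums takes at most $(L^2+1)^{L^2/d^3}$ values. Choose the most likely one with positive entries, and let $\cC$ be the set of layer configurations that realise it. Since $\|\one_\cC\|_N\ge\langle\one_\cC(\tau_0)\rangle$,
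\begin{equation}\label{eq:freeze}
\frac LN\log Z_N(\one_\cC)\ge\frac LN\log Z_N-CL^{9/4}\log L .
\end{equation}

Let $s$ be as in the second part of Lemma~\ref{lem:flip}. We use the law of $s\tau$ under $\langle\cdot\rangle_\cC$ as a trial state in the Gibbs variational principle for $\Omega$. By subadditivity and translation invariance its entropy is at least $L/N$ times the entropy of $\langle\cdot\rangle_\cC$. That entropy equals $\log Z_N(\one_\cC)+\beta\langle H_N\rangle_\cC$. Lemma~\ref{lem:flip} therefore gives
\begin{equation}\label{eq:trial}
\log Z_\Omega\ge\frac LN\log Z_N(\one_\cC)-C\beta\Big(J|\partial s|+g\big\langle\|\rho_s\|_{-1}^2\big\rangle_\cC\Big).
\end{equation}
We will construct a random $s$, independent of $\tau$, such that for every $\tau$ with layers in $\cC$
\begin{equation}\label{eq:goal}
|\partial s|\le CL^3/\ell\qquad\text{and}\qquad\E\|\rho_s\|_{-1}^2\le CL\ell^2 .
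\end{equation}
The theorem then follows by averaging~\eqref{eq:trial} over $s$, inserting~\eqref{eq:freeze}, letting $N\to\infty$ and applying Lemma~\ref{lem:bulk}.

\medskip\noindent\textbf{Step 2: Horizontal patterns.}
Let $w_0$ be the power of two in $(\ell/2,\ell]$, and put $w_j=2^{-j}w_0$ for $0\le j\le j_*$, where $w_{j_*}=d$. A \emph{$0$-cell} is a square of the standard grid of side $w_0$ that meets $\Lambda$. The four quarters of a $j$-cell are \emph{$(j+1)$-cells}.

Suppose that $Q$ is a $j$-cell with $Q\subset\Lambda$ and $w_j\ge d^2$. Let $a_Q$ equal $1$ on the left and $-1$ on the right of a line $x_1=\text{const}$ of the grid of side $d$. The sum $\sum_Qa_Q\omega$ is the same for all $\omega\in\cC$. As the line crosses $Q$, this sum moves from some value to its negative in steps of at most $2dw_j$. We fix the line so that
\[
\Big|\sum_Qa_Q\omega\Big|\le dw_j .
\]
For all other cells set $a_Q=1$. Choose independent symmetric signs $\varepsilon_Q$ for all cells, and define the pattern $a^j:=\varepsilon_Qa_Q$ on each $j$-cell $Q$.

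\medskip\noindent\textbf{Step 3: Passing from $a^j$ to $a^{j+1}$.}
Divide a $j$-cell $Q$, $j<j_*$, into $2w_j/d$ \emph{strips} with sides $d$ and $w_{j+1}$ in the directions $e_1$ and $e_2$. Both patterns are constant on each strip. Make one list of the strips that must change from plus to minus and another of those that must change from minus to plus, both in lexicographic order. We reverse these strips one at a time, respecting the order within each list. An intermediate pattern is determined by $a^j$, $a^{j+1}$ and two initial segments of the lexicographic order, and so it has perimeter at most $Cw_j$ in $Q$.

Call $Q$ \emph{balanced} if $Q\subset\Lambda$ and $w_{j+1}\ge d^2$. Its strips are then unions of tiles. For each intermediate pattern $a$, the number $I=\sum_Qa\omega$ is therefore independent of $\omega\in\cC$. Reversing a strip of the first list decreases $I$, reversing one of the second list increases it, and each change is at most $dw_j$. As long as both lists are nonempty, we use the first if $I\ge0$ and the second if $I<0$. Once one list is exhausted, $I$ moves monotonically to its final value. The initial and final values are bounded by $2dw_j$, so that throughout the passage
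\begin{equation}\label{eq:balance}
|I|\le2dw_j .
\end{equation}
If $Q$ is not balanced, we complete the first list and then the second.

These rules apply when $\varepsilon_Q=1$. When $\varepsilon_Q=-1$, we take the negative of the sequence obtained after reversing the signs of $Q$ and its four quarters. The whole sequence is then odd under this reversal.

Successive reversals take place $\delta_j$ layers apart, and the passage is allotted $h_j$ layers, where
\[
\delta_j:=\Big\lfloor\frac{2^{-3j/2}Ld}{40w_j}\Big\rfloor,\qquad h_j:=\frac{2w_j\delta_j}d .
\]
For large $L$ we have $\delta_j\ge1$, $\sum_jh_j\le L/4$ and
\begin{equation}\label{eq:heights}
h_j\asymp2^{-3j/2}L\asymp(g/J)^{1/2}w_j^{3/2}.
\end{equation}
We let $s=a^0$ in the central layers of $\Omega$. Moving upwards, $s$ passes through $a^1,a^2,\dots$ and reaches $a^{j_*}$ in the top layer. The lower half is the mirror image of the upper half, and $s=0$ outside $\Omega$.

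\medskip\noindent\textbf{Step 4: Estimates.}
A layer of the $j$-th passage contains at most $CL^2/w_j$ edges of $\partial s$, and in each passage a vertical line changes sign at most once. Thus
\[
|\partial s|\lesssim\frac{L^3}{w_0}+\sum_j\frac{h_jL^2}{w_j}+L^2\log L\lesssim\frac{L^3}\ell .
\]

Let $\rho_j=\sum_Q\rho_Q$ be the part of $\rho_s$ created in the $j$-th passage in one half of the cube, decomposed over the $j$-cells. The charges $\rho_Q$ depend on disjoint families of signs and are odd in them. Hence $\E\|\rho_j\|_{-1}^2=\sum_Q\E\|\rho_Q\|_{-1}^2$. Lemma~\ref{lem:cell} in the appendix, together with~\eqref{eq:balance}, gives
\[
\|\rho_Q\|_{-1}^2\lesssim dw_j^2\log L+\begin{cases}w_j^4/h_j+d^2h_j&\text{if $Q$ is balanced,}\\ (w_j^4/h_j)\log L&\text{in all cases.}\end{cases}
\]
There are at most $CL^2/w_j^2$ cells, and we add up their contributions using~\eqref{eq:heights}.
\begin{itemize}
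\item The terms $dw_j^2\log L$ contribute at most $CL^2d\log L$.
\item The balanced cells contribute a further $CL^2(w_j^2/h_j+d^2h_j/w_j^2)\lesssim2^{-j/2}L\ell^2+L^2d$, because $w_j\ge d^2$.
\item If $w_j\le d^2$, the further contribution is at most $C'L^2w_j^{1/2}\log L\le C'L^2d\log L$.
\item If $w_j>d^2$, the only unbalanced cells that carry charge are the $O(L/w_j)$ cells that cross the boundary of $\Lambda$. They contribute a further $C'Lw_j^{3/2}\log L\le C'L^2\log L$.
\end{itemize}
Altogether,
\[
\E\|\rho_j\|_{-1}^2\le C2^{-j/2}L\ell^2+C'L^{9/4}\log L .
\]

The remaining part of $\rho_s$ lies on the top and bottom faces. There $s$ has independent signs on squares of side $d$, and the charge on one such square has energy at most $Cd^3$. Each face therefore has expected energy at most $CL^2d$. Minkowski's inequality over the $O(\log L)$ pieces now gives
\[
\big(\E\|\rho_s\|_{-1}^2\big)^{1/2}\le CL^{1/2}\ell+C'L^{9/8}(\log L)^{3/2}.
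\]
The first term is of order $L^{7/6}$ and dominates for large $L$. This proves~\eqref{eq:goal}.
\end{proof}

\subsection{Domain size}\label{sec:domains}

\begin{theorem}\label{th:domains}
Assume~\eqref{eq:regime} and let $L$ be large. With probability at least $1-e^{-\beta E_L}$ in the Gibbs measure of the cube, the following bounds hold for all integers $r,t$ with $L^{1/3}\log L\le r\le L$ and $1\le t\le L$.
\begin{enumerate}
\item The fraction of mixed squares satisfies
\[
\frac1{L|\cQ_r|}\sum_{n=1}^LM_r(\sigma_n)\le C\,\frac r\ell .
\]
\item The mean square magnetisation in the lowest $t$ layers satisfies
\[
\frac1{t|\cQ_r|}\sum_{n=1}^t\sum_{Q\in\cQ_r}m_Q(\sigma_n)^2\le C\,\frac{\ell^2}L\Big(\frac t{r^2}+\frac1t\Big),
\]
and the same holds for the highest $t$ layers. For $t=L$ the right-hand side is at most $2C\ell^2/r^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We divide~\eqref{eq:expmom} by $Z_\Omega$ and use Theorem~\ref{th:upper}. This shows that the expectation of $e^{c_1\beta\Psi_{r,t}}$ is at most $e^{C\beta E_L}$. By Markov's inequality, after enlarging $C$, the event $\Psi_{r,t}>CE_L$ has probability at most $e^{-2\beta E_L}$. We take a union bound over $r$, $t$ and the two faces. On the remaining event both statements follow from $\Psi_{r,t}\le CE_L$, the identities~\eqref{eq:scales} and the bound $|\cQ_r|\ge L^2/(4r^2)$.
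\end{proof}

\section{Discussion and conclusions}

We have shown that the competition between walls and stray field, on which domain theory rests, determines the equilibrium state of a microscopic magnet at positive temperature. The exponents of $L$, $J$ and $g$ are those of the continuum ground state. Thermal fluctuations change the bulk free energy $f$, but in the regime~\eqref{eq:regime} they change the correction to it by at most a bounded factor.

We have not shown that $(F_L-fL^3)/L^{7/3}$ converges. One expects a limit given by the continuum problem of~\cite{OV}, with the thermodynamic wall tension, magnetisation and permeability as coefficients. Near the faces, Theorem~\ref{th:domains} bounds the width at depth $t$ by a multiple of $\ell(t/L)^{1/2}$, whereas self-similar branching predicts $\ell(t/L)^{2/3}$. Proving the latter would require a positive-temperature version of the local energy bounds of~\cite{Con,RR}.

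The uniaxial character of the spins is used in an essential way. For Heisenberg spins the exchange and dipolar interactions are reflection positive with respect to different reflections, and Lemma~\ref{lem:chess} is not available. The corresponding questions for such magnets remain open.

\appendix
\section{Field energy of a single cell}

Here we prove the electrostatic estimate used in Section~\ref{sec:upper}.

\begin{lemma}\label{lem:cell}
Let $Q$ be a square of side $w$, where $2d\le w\le L$, and let $\delta\ge1$ be an integer and $h=2w\delta/d$. Suppose that $|\rho|\le2$ pointwise and that $\rho$ is supported on at most $2w/d$ layers, which form an arithmetic progression with step $\delta$. Suppose also that in each of these layers the support lies in a rectangle in $Q$ with sides $d$ and $w/2$. Then
\begin{equation}\label{eq:cell1}
\|\rho\|_{-1}^2\lesssim\big(dw^2+w^4/h\big)\log L .
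\end{equation}
If in addition the layer sums $v_n=\sum_{x'}\rho(x',n)$ have partial sums bounded by $4dw$, then
\begin{equation}\label{eq:cell2}
\|\rho\|_{-1}^2\lesssim dw^2\log L+w^4/h+d^2h .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:G}, the interaction of two layers at distance $t\ge0$ is at most
\[
Cd^2w\sum_{|y|\le w}\frac1{1+t+|y|}\lesssim d^2w\log\Big(1+\frac w{1+t}\Big).
\]
The pairs with $t\le w$ therefore contribute at most
\[
C\,\frac wd\,d^2w\Big(\log L+\sum_{1\le i\le w/\delta}\log\Big(1+\frac w{i\delta}\Big)\Big)\lesssim dw^2\log L+\frac{dw^3}\delta ,
\]
and $dw^3/\delta=2w^4/h$. The pairs with $t>w$ contribute at most $C(dw^3/\delta)\log L$. This proves~\eqref{eq:cell1}.

To remove the last logarithm, we use that $G(x-y)=1/(4\pi t)+O(w^2/t^3)$ for two points of the support at vertical distance $t>w$. The error terms add up to at most
\[
C\,\frac wd\,d^2w^4\sum_{i\delta>w}(i\delta)^{-3}\lesssim\frac{dw^3}\delta .
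\]
Put $\zeta(t):=1/\max(w,|t|)$. The main terms are $(4\pi)^{-1}\sum v_nv_{n'}\zeta(n-n')$, summed over $|n-n'|>w$. Including the pairs with $|n-n'|\le w$ changes this by at most $Cdw^2(1+w/\delta)$, because $|v_n|\le dw$.

It remains to bound $\sum_nv_nT(n)$, where $T(n)=\sum_{n'}v_{n'}\zeta(n-n')$. The supremum and total variation of $\zeta$ are at most $C/w$, and those of its first difference are at most $C/w^2$. Summation by parts gives $|T(n)|\lesssim d$ and $|T(n+1)-T(n)|\lesssim d/w$. A second summation by parts, over the at most $h$ layers spanned by the support, gives
\[
\Big|\sum_nv_nT(n)\Big|\lesssim dw\Big(d+\frac{hd}w\Big)\le dw^2+d^2h .
\]
This proves~\eqref{eq:cell2}.
\end{proof}

\end{document}
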